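\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{tikz}
\usepackage{float}
\usepackage{url,hyperref}

\newcommand{\Q}{\mathrm{Q}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{\bf\Large Algebraic area enumeration of honeycomb lattice walks by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short counting proof of the formula of Gan, Ouvry and Polychronakos for the number of
closed honeycomb lattice walks of given length and algebraic area. Contracting one family of edges
turns such a walk into a square lattice walk with the same area. The contracted steps are then
restored by distributing identical objects in boxes. Each binomial coefficient in the formula is
obtained as the number of ways of making one choice, and no operator, determinant or trigonometric
sum is needed. The relation to $g=2$ exclusion statistics and the Fibonacci sum rule for the
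coefficients follow from the same count.
\end{abstract}

\tableofcontents

\section{Introduction}

A closed walk on a planar lattice has a winding number around each cell, counted positively in the
counterclockwise direction. The sum of these numbers over all cells is the algebraic area $A$ of the
walk. The enumeration problem asks for the number $C_{\bf n}(A)$ of closed walks of length
${\bf n}=2n$ and area $A$ that start from a given site.

On the square lattice, the polynomials $\sum_A C_{\bf n}(A)\Q^A$ are the moments of the Hofstadter
Hamiltonian \cite{Hofstadter,Bellissard}. Ouvry and Wu \cite{OW} used this to write $C_{\bf n}(A)$
as a sum over the compositions of $n$. Ouvry and Polychronakos \cite{OP19,OP20} then recognized in
this sum a cluster coefficient for particles with exclusion statistics of order $g=2$.

The honeycomb lattice was treated by Gan, Ouvry and Polychronakos \cite{GOP}. They represent the
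hopping operators by finite matrices, derive a recursion for the secular determinant, pass to its
logarithm, and evaluate the resulting trigonometric sums with the help of \cite{OW,OP20}. Their
formula involves new coefficients $c_n(l_1,\ldots,l_j)$, whose general expression is stated on the
basis of rules inferred from the lowest orders. In later work \cite{Dyck} the same authors bypassed
the determinant by expanding matrix traces over periodic Dyck and Motzkin paths (see also
\cite{Gan}). That route still requires the matrices and the trigonometric sums. Applied to the
honeycomb lattice, it gives coefficients with about twice as many indices, which have to be resummed
to reach $c_n$.

Here we obtain the honeycomb formula, equation (\ref{main}) below, by counting the walks themselves.
The main observation is that a honeycomb walk is a square lattice walk with extra steps inserted,
subject only to a parity rule. The auxiliary indices $m_i$ in $c_n$ turn out to count the double
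rises of a Dyck word, and the binomial that depends on $n$ counts the insertions. The coefficient
$c_n$ comes out in its final form, with nothing to resum.

The tools are classical. The expression of the area as a sum over steps is standard (see, e.g.,
\cite{Noori}). Counting Dyck paths by levels goes back at least to the combinatorial theory of
continued fractions \cite{Flajolet}, and its relevance to the square lattice coefficients was
pointed out in \cite{OW,Dyck}. Counting rotations of a word is the idea behind the cycle lemma
\cite{DM}. Kirgizov, Nurligareev and Wallner \cite{KNW} encode honeycomb walks by words with parity
constraints and relate these to peaks of Dyck paths, for enumerations that do not involve the area.
We prove everything that we use.

Section \ref{square} makes two elementary counts on the square lattice. Section \ref{honeycomb}
transfers them to the honeycomb lattice. The proof of the formula is complete in Section
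\ref{enumeration}, and Section \ref{exclusion} deduces its exclusion statistics interpretation.
The appendices give the bound on the area and the sum rules stated in \cite{GOP}.

\section{Square lattice walks}\label{square}

Draw the square lattice diagonally, with steps $(\pm1,\pm1)$, so that a cell has Euclidean area $2$.
A walk from the origin is then a word in the letters $U$ (up) and $D$ (down), together with a free
choice of left or right for each letter.

A \emph{row} is the horizontal strip between two consecutive integer heights. If the word is
\emph{balanced}, i.e., has as many $U$'s as $D$'s, it crosses each row equally often in both
directions. Number the rows that it visits $1,\ldots,j$ from the bottom, and let $l_i\ge1$ be the
number of $U$'s in row $i$. We call $l=(l_1,\ldots,l_j)$ the \emph{profile} of the word and write
$L=l_1+\cdots+l_j$. A cyclic rotation of the word shifts all heights by a constant, so it preserves
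the profile.

\subsection{Left and right steps}\label{leftright}

Fix a balanced word of profile $l$. There are $\binom{2l_i}{l_i+k_i}$ ways to send $l_i+k_i$ of the
steps in row $i$ to the right and the other $l_i-k_i$ to the left. The net horizontal displacement
in that row is then $2k_i$, and all its steps have mean height $i$, up to a constant independent of
$i$. The condition for the walk to close, and its area $A=-\frac12\oint y\,dx$, are therefore
\[
\sum_{i=1}^j k_i=0,\qquad A=-\sum_{i=1}^j i\,k_i .
\]
Solving these two equations for $k_1$ and $k_2$, we find that the number of left/right choices
giving a closed walk of area $A$ is
\begin{equation}\label{T}
T_l(A)=\sum_{k_3=-l_3}^{l_3}\cdots\sum_{k_j=-l_j}^{l_j}
\binom{2l_1}{l_1+A+\sum_{i=3}^j(i-2)k_i}\binom{2l_2}{l_2-A-\sum_{i=3}^j(i-1)k_i}
\prod_{i=3}^j\binom{2l_i}{l_i+k_i}.
\end{equation}
It depends on the word only through its profile. We set $l_i=0$ for $i>j$, so that (\ref{T}) also
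covers $j=1$ and the empty word, for which it equals $\binom{2l_1}{l_1}\delta_{A,0}$.

\subsection{Dyck words}\label{dyck}

A \emph{Dyck word} is a balanced word that begins with a $U$ in its lowest row. For $i<j$, let $m_i$
be the number of $U$'s in row $i$ that are immediately followed by another $U$.

We build the Dyck words with given $l$ and $m$ one row at a time, starting from $(UD)^{l_1}$.
When rows $1,\ldots,i$ are in place, the top row consists of $l_i$ peaks $UD$. To add row $i+1$,
choose $m_i$ of these peaks. Between the $U$ and the $D$ of each chosen peak insert a block
$(UD)^r$ with $r\ge1$, the $m_i$ exponents $r$ adding up to $l_{i+1}$. Erasing the top row undoes
this operation, so every word is produced exactly once. The number of words is thus
\begin{equation}\label{rows}
\prod_{i=1}^{j-1}\binom{l_i}{m_i}\binom{l_{i+1}-1}{m_i-1}
=\frac{1}{l_2\cdots l_j}\prod_{i=1}^{j-1}m_i\binom{l_i}{m_i}\binom{l_{i+1}}{m_i}.
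\end{equation}

Only (\ref{T}) and (\ref{rows}) are needed for the honeycomb formula, but they also give the square
lattice formula of \cite{OW}. A balanced word with a marked $U$ in row $1$ amounts, by rotating the
mark to the front, to a Dyck word and one of $2L$ positions for the mark. Summing (\ref{rows}) over
$m$ by Vandermonde's identity and dividing by the $l_1$ possible marks, we get $2L\,c(l)$ balanced
words of profile $l$, where
\begin{equation}\label{c}
c(l)=\frac1{l_1}\prod_{i=1}^{j-1}\binom{l_i+l_{i+1}-1}{l_{i+1}} .
\end{equation}
Hence there are $2L\sum_l c(l)\,T_l(A)$ closed square lattice walks of length $2L$ and area $A$,
the sum being over the compositions $l$ of $L$.

\section{Honeycomb lattice walks}\label{honeycomb}

\subsection{Contraction to the square lattice}\label{contraction}

Split each site of the square lattice into an \emph{upper} site, which keeps the two edges going up,
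and a \emph{lower} site, which keeps the two edges going down. Join the two by a vertical edge. The
result is the honeycomb lattice, each square having become a hexagon (Figure \ref{fig}). Contracting
the vertical edges maps honeycomb walks to square lattice walks. It does not change the winding
number around any cell, so it preserves the algebraic area.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=1]
\draw[gray] (-.4,-.4)--(0,0)--(.4,-.4) (-.4,2.4)--(0,2)--(.4,2.4)
            (1.4,.6)--(1,1)--(1.4,1.4) (-1.4,.6)--(-1,1)--(-1.4,1.4);
\draw[very thick,fill=green!20] (0,0)--(1,1)--(0,2)--(-1,1)--cycle;
\fill (0,0) circle (2.5pt) (1,1) circle (2.5pt) (0,2) circle (2.5pt) (-1,1) circle (2.5pt);
\node at (.75,.3) {$U$}; \node at (.75,1.7) {$U$};
\node at (-.75,1.7) {$D$}; \node at (-.75,.3) {$D$};
\draw[<->] (2.3,1)--(3.5,1);
\begin{scope}[xshift=6cm]
\draw[gray] (0,0)--(0,-.6) (0,2)--(0,2.6) (1,.5)--(1.6,.2) (1,1.5)--(1.6,1.8)
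            (-1,.5)--(-1.6,.2) (-1,1.5)--(-1.6,1.8);
\draw[very thick,fill=green!20] (0,0)--(1,.5)--(1,1.5)--(0,2)--(-1,1.5)--(-1,.5)--cycle;
\fill (0,0) circle (2.5pt) (1,1.5) circle (2.5pt) (-1,1.5) circle (2.5pt);
\draw[fill=white] (1,.5) circle (2.5pt) (0,2) circle (2.5pt) (-1,.5) circle (2.5pt);
\node at (.65,0) {$U$}; \node at (1.3,1) {$V$}; \node at (.65,2) {$U$};
\node at (-.65,2) {$D$}; \node at (-1.3,1) {$V$}; \node at (-.65,0) {$D$};
\end{scope}
\end{tikzpicture}
\caption{A square cell and its hexagon, with upper sites in black and lower sites in white. The
counterclockwise walk from the bottom of the hexagon has shadow $UVUDVD$ and profile $(1,1)$.}
\label{fig}
\end{figure}

By symmetry we may start the walks at an upper site. Write $V$ for a step along a vertical edge.
From an upper site the possible steps are $V$ and $U$ (left or right). From a lower site they are
$V$ and $D$ (left or right). Upper and lower sites alternate along any walk, which leads to the
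following definition.
\begin{quote}
A \emph{shadow} is a word of length $2n$ in the letters $U,D,V$ with as many $U$'s as $D$'s, in
which $U$ occurs only at odd positions and $D$ only at even positions. Its profile is that of the
word obtained by deleting the $V$'s.
\end{quote}
A honeycomb walk of length $2n$ ends at an upper site, so it is closed exactly when its contraction
is closed. Consequently, a closed honeycomb walk of length $2n$ and area $A$ is a shadow, of some
profile $l$, together with one of the $T_l(A)$ left/right choices of Section \ref{leftright}. It
remains to count the shadows of each profile.

\subsection{Honeycomb coefficients $c_n$}\label{coefficients}

Let $N$ be the number of shadows with a given nonempty profile $l$, and $R$ the number of those that
begin with a $U$ in row $1$. Mark one of the $l_1$ letters $U$ in row $1$ of a shadow and rotate it
to the front. The rotation is by an even number of places, so the result is again a shadow. The
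marked shadow is recovered from this result and the original position of the mark, which can be any
of the $n$ odd positions. Thus
\begin{equation}\label{rotate}
l_1N=nR .
\end{equation}

A shadow counted by $R$ is a Dyck word of profile $l$ with a run of $V$'s, possibly empty, inserted
after each of its $2L$ letters. The condition on positions says exactly that the runs inside a pair
$UU$ or $DD$ have odd length and that all other runs, including the last, have even length.

Put $M=m_1+\cdots+m_{j-1}$. The Dyck word contains $M$ pairs $UU$. It also contains $M$ pairs $DD$,
because it has equally many maximal blocks of $U$'s and of $D$'s. Once a single $V$ is placed in
each of these $2M$ pairs, there remain $n-L-M$ identical blocks $VV$ to distribute freely among the
$2L$ runs. The number of ways to do so is
\begin{equation}\label{boxes}
\binom{n+L-M-1}{2L-1},
\end{equation}
which correctly vanishes when $L+M>n$.

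Multiplying (\ref{rows}) by (\ref{boxes}) and summing over $m$ gives $R$. By (\ref{rotate}), the
number of shadows of profile $l$ is then $N=n\,c_n(l)$, with
\begin{equation}\label{cn}
c_n(l)=\frac{1}{l_1\cdots l_j}\sum_{m_1,\ldots,m_{j-1}}
\Bigg(\prod_{i=1}^{j-1}m_i\binom{l_i}{m_i}\binom{l_{i+1}}{m_i}\Bigg)
\binom{n+\sum_{i=1}^j l_i-\sum_{i=1}^{j-1}m_i-1}{2\sum_{i=1}^j l_i-1},
\end{equation}
where $0\le m_i\le\min(l_i,l_{i+1})$. These are the coefficients of \cite{GOP}. A nonzero term has
every $m_i\ge1$ and $L+M\le n$, so only profiles with $j\le\min(L,n-L+1)$ occur. The empty profile,
denoted by $(0)$, belongs to the single shadow $V^{2n}$, and accordingly we set $c_n(0)=1/n$.

\subsection{Enumeration by algebraic area}\label{enumeration}

Summing over profiles the number of shadows times the number of left/right choices, we conclude
that for every $n\ge1$ and every integer $A$
\begin{equation}\label{main}
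\boxed{\;C_{2n}(A)=n\sum_{L=0}^{n}\;
\sum_{\substack{l_1,\ldots,l_j\ \text{composition of}\ L\\ j\le\min(L,\,n-L+1)}}
c_n(l_1,\ldots,l_j)\;T_{(l_1,\ldots,l_j)}(A)\;}
\end{equation}
with $T$ given by (\ref{T}) and $c_n$ by (\ref{cn}), the term $L=0$ being the empty profile.
This is the enumeration formula of \cite{GOP}. The count vanishes for
$|A|>\lfloor(n^2+3)/12\rfloor$ (see Appendix A).

Table \ref{table} works out the case ${\bf n}=8$. It gives $C_8(0)=543$ and $C_8(1)=C_8(-1)=48$, in
agreement with the table in \cite{GOP}, where the counts for $A$ and $-A$ are added together.

\begin{table}[H]
\centering
\begin{tabular}{|r|c|c|c|c|c|c|c|c|}
\hline
profile $l$ & $(0)$ & $(1)$ & $(2)$ & $(3)$ & $(4)$ & $(1,1)$ & $(2,1)$ & $(1,2)$\\ \hline
shadows $4c_4(l)$ & 1 & 16 & 20 & 8 & 1 & 16 & 4 & 4\\ \hline
$T_l(0)$ & 1 & 2 & 6 & 20 & 70 & 4 & 12 & 12\\ \hline
$T_l(1)=T_l(-1)$ & 0 & 0 & 0 & 0 & 0 & 1 & 4 & 4\\ \hline
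\end{tabular}
\caption{The terms of (\ref{main}) for walks of length ${\bf n}=8$.}\label{table}
\end{table}

\subsection{Exclusion statistics}\label{exclusion}

We now deduce the statistical interpretation found in \cite{GOP}. Let $\Q=e^{2\pi\mathrm{i}p/q}$ with
$p,q$ coprime, and let $s_k=2-\Q^k-\Q^{-k}\ge0$. The diluted spectrum is
\[
(S_1,\ldots,S_{2q-1})=(1,s_1,1,s_2,\ldots,s_{q-1},1).
\]
Its $g=2$ grand partition function and cluster coefficients are defined by
\[
\mathcal Z(z)=\sum_I\prod_{k\in I}zS_k,\qquad \log\mathcal Z(z)=\sum_{n\ge1}b(n)z^n,
\]
where $I$ runs over the subsets of $\{1,\ldots,2q-1\}$ with no two consecutive elements.

Let $J$ be the adjacency matrix of a path with vertices $1,\ldots,2q$, the edge $\{k,k+1\}$ having
weight $\sqrt{S_k}$. Only products of disjoint adjacent transpositions contribute to $\det(1-tJ)$,
so this determinant equals $\mathcal Z(-t^2)$. Taking logarithms,
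\[
\tr J^{2n}=2n(-1)^{n+1}b(n).
\]

As in \cite{Dyck}, we read the trace as a sum over closed walks on the path. Rotation by one step
shows that the walks starting at even vertices contribute half of it. Regard the even vertices as
upper sites, the odd edges as $V$ steps, and edge $2k$ as a row. These walks are then shadows placed
at some height in the path. There are $q$ places for $V^{2n}$, and any other shadow can have its
lowest row on edge $2k$ for $k=1,\ldots,q-j$. By Section \ref{coefficients},
\begin{equation}\label{bn}
(-1)^{n+1}\,n\,b(n)=q+n\sum_{l\ne(0)}c_n(l)\sum_{k=1}^{q-j}
s_k^{l_1}s_{k+1}^{l_2}\cdots s_{k+j-1}^{l_j}.
\end{equation}
This is the expansion of $b(n)$ in the undiluted spectrum given in \cite{GOP}. Counting the same
walks as plain $U,D$ words, by (\ref{c}), gives its expansion in the diluted spectrum,
\[
(-1)^{n+1}b(n)=\sum_{l\ \text{composition of}\ n}c(l)\sum_{k=1}^{2q-j}
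S_k^{l_1}S_{k+1}^{l_2}\cdots S_{k+j-1}^{l_j}.
\]

Finally, suppose that $q>n$. Since $s_q=0$, the inner sum in (\ref{bn}) may be extended to
$k=1,\ldots,q$. Substitute
\[
s_{k+i-1}^{l_i}=\sum_{k_i=-l_i}^{l_i}(-1)^{k_i}\binom{2l_i}{l_i+k_i}\Q^{-(k+i-1)k_i}.
\]
As $|\sum_i k_i|\le n<q$, the sum over $k$ keeps only the terms with $\sum_i k_i=0$. By Section
\ref{leftright}, it equals $q\sum_AT_l(A)\Q^A$. Comparing (\ref{bn}) with (\ref{main}), we obtain
\[
\sum_A C_{2n}(A)\,\Q^A=\frac{n}{q}\,(-1)^{n+1}\,b(n),\qquad q>n .
\]
The area generating function is thus, up to normalization, the $g=2$ cluster coefficient of the
diluted spectrum. The condition on $q$ cannot simply be dropped: for $n=q=1$ the two sides are $3$
and $1$.

\section{Conclusions}

The honeycomb formula is the product of two counts: $n\,c_n(l)$ shadows and $T_l(A)$ left/right
choices. The contraction explains why $T_l(A)$ is the same as on the square lattice. It also explains
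the observation in \cite{GOP} that deleting the last binomial in (\ref{cn}) leaves the square lattice
coefficient (\ref{c}), since that binomial counts the insertions of vertical steps.

The same proof covers the anisotropic enumeration proposed in \cite{GOP}. Give weights $\lambda$ and
$\mu$ to the steps along the two slanted edge directions, and weight $\nu$ to vertical steps. Each
row contains $l_i$ letters $U$ and $l_i$ letters $D$, and a step to the right has weight $\lambda$
for one letter and $\mu$ for the other. It therefore suffices to multiply each term of (\ref{main})
by $\nu^{2n-2L}$ and to replace each binomial $\binom{2l_i}{l_i+k_i}$ in (\ref{T}), including the
first two, by the coefficient of $x^{k_i}$ in
$\big(\lambda^2+\mu^2+\lambda\mu(x+x^{-1})\big)^{l_i}$. A substitution of this kind appears in
\cite{Gan} for the square lattice.

\appendix
\section*{Appendices}
\addcontentsline{toc}{section}{Appendices}
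\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

\subsection{Bound on the algebraic area}

We show by induction on $n$ that a closed honeycomb walk of length $2n$ has $|A|\le(n^2+3)/12$.
For simple cycles this is a result of Harary and Harborth \cite{HH}, who also show that it is sharp.
The bound is not used in the proof of (\ref{main}).

For $n\le2$ the walk contains no cycle and $A=0$. Let $n\ge3$. If the walk is not a simple cycle, it
splits at a repeated site into closed walks of lengths $2a$ and $2b$, with $a,b\ge1$ and $a+b=n$.
Their areas add, and $(a^2+3)+(b^2+3)\le n^2+3$ because $2ab\ge3$, so the induction applies.

A simple cycle encloses a connected set of $|A|$ hexagons. Label the hexagons by
$(x,y)\in\mathbb Z^2$ so that the three families of straight lines of adjacent hexagons are given by
constant $x$, $y$ and $x+y$. On the enclosed set, these three functions take $w_1$, $w_2$ and $w_3$
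consecutive values. Each line that meets the set crosses at least two edges of the cycle, and each
edge is crossed by just one line. Hence $w_1+w_2+w_3\le n$.

The set lies in a $w_1\times w_2$ box, on which $x+y$ takes $w_1+w_2-1$ values. It misses the
$\alpha$ smallest and the $\beta$ largest of these values, where $\alpha+\beta+1=w_1+w_2-w_3$.
Since it touches all four sides of the box, $\alpha,\beta<\min(w_1,w_2)$. The two missed corners are
therefore full triangles, of $\alpha(\alpha+1)/2$ and $\beta(\beta+1)/2$ cells, and
\begin{align*}
4|A|&\le4w_1w_2-2\alpha(\alpha+1)-2\beta(\beta+1)\\
&\le4w_1w_2-(\alpha+\beta+1)^2+1\\
&=(w_1+w_2+w_3)^2-2(w_1^2+w_2^2+w_3^2)+1\;\le\;\frac{n^2}{3}+1 .
\end{align*}

\subsection{Sum rules for the coefficients $c_n$}

A shadow with $L$ letters $U$ is a choice of $L$ odd positions and $L$ even positions. Hence
\[
n\sum_{l\ \text{composition of}\ L}c_n(l)=\binom nL^2,\qquad
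n\sum_{\text{all}\ l}c_n(l)=\binom{2n}{n}.
\]

A shadow visits at most one row exactly when its $U$'s and $D$'s alternate, that is, when all its
runs of $V$'s, read cyclically, have even length. Such shadows correspond to the tilings of a ring of
$2n$ positions by monomers ($U$ or $D$, according to the position) and dimers $VV$. The
correspondence is one to one, except that $V^{2n}$ comes from two tilings. A line of $r$ positions
has $F_{r+1}$ tilings, where $F_1=F_2=1$ are the first Fibonacci numbers. According to whether or not
a dimer joins positions $2n$ and $1$, the ring has $F_{2n-1}$ or $F_{2n+1}$ tilings. Therefore
\[
n\sum_{l_1=0}^{n}c_n(l_1)=F_{2n+1}+F_{2n-1}-1,
\]
which explains the Fibonacci sum rule noticed in \cite{GOP}.

\end{document}
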